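\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFm}{\mathsf{ZF}^-}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sw}{sw}

\title{Forcing $\Pi^1_n$-Uniformization together with Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

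\begin{document}
\maketitle

\begin{abstract}
For each $n\geq3$ we construct, from one inaccessible cardinal, a generic extension of $L$ in which $\Pi^1_n$-uniformization holds and every $\mathbf\Sigma^1_n$ set is Lebesgue measurable, has the Baire property and is Ramsey. The inaccessible is necessary. In a second extension all projective sets have these regularity properties, and every $\mathbf\Pi^1_n$ set with a projective uniformization has a $\mathbf\Pi^1_n$ one.
\end{abstract}

\section{Introduction}

A \emph{uniformization} of $A\subseteq2^\omega\times2^\omega$ is a function which picks one point from each nonempty vertical section of $A$. Lusin's uniformization problem asks whether this can be done without increasing the complexity of $A$.

\begin{definition}
For a pointclass $\Gamma$, \emph{$\Gamma$-uniformization} is the statement that each set in $\Gamma$ has a uniformization with graph in $\Gamma$. We call a set of reals \emph{regular} if it is Lebesgue measurable, has the Baire property and is Ramsey.
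\end{definition}

Kond\^o proved $\Pi^1_1$-uniformization, and by work of Addison $\Pi^1_n$-uniformization fails in $L$ for all $n\geq2$. Under $\mathbf\Delta^1_2$-determinacy, $\Pi^1_3$-uniformization holds by a theorem of Moschovakis, and all $\mathbf\Sigma^1_3$ sets are measurable and have the Baire property; see \cite{Mo}.

Hoffelner \cite{Ho1} showed that uniformization alone carries no strength. He forced $\Pi^1_3$-uniformization over $L$, and $\Pi^1_{k+3}$-uniformization over the canonical model $M_k$ with $k$ Woodin cardinals. He has since forced $\Pi^1_n$-uniformization over $L$ for each $n\geq3$ \cite{Ho2}. These extensions of $L$ preserve $\omega_1$, so by Shelah's theorem \cite{Sh} they contain nonmeasurable $\mathbf\Sigma^1_3$ sets. Question~3 of \cite{Ho1} asks whether large cardinals compatible with $L$ suffice to combine $\Pi^1_3$-uniformization with projective measurability. The related models of \cite{HM,Ho3} have measurability and the Baire property for $\mathbf\Sigma^1_{k+2}$ sets, but they are built over $M_k$, and $\Pi^1_{k+3}$-uniformization fails in them.

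We obtain uniformization and regularity at the same level, for every level, from the optimal hypothesis.

\begin{main}\label{A}
Let $n\geq3$ and suppose that $L$ has an inaccessible cardinal. There is a set-generic extension of $L$ in which $\Pi^1_n$-uniformization holds, lightface and boldface, and every $\mathbf\Sigma^1_n$ set is regular.
\end{main}

By \cite{Sh}, this theory is equiconsistent with an inaccessible cardinal. In particular, the consequences of $\mathbf\Delta^1_2$-determinacy listed above do not jointly imply that $0^\#$ exists. If all projective sets are to be regular, we can still uniformize every $\mathbf\Pi^1_n$ set for which a projective choice exists at all.

\begin{main}\label{B}
Under the same hypotheses there is a set-generic extension of $L$ in which every projective set is regular, and every $\mathbf\Pi^1_n$ set which has a projective uniformization, or has countable sections, has a $\mathbf\Pi^1_n$ uniformization.
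\end{main}

An argument of Woodin \cite{Wo} shows that the two conclusions cannot hold together in a generic extension of $L$ (Proposition~\ref{woodin}). That argument uses the Baire property. Hoffelner's question, which concerns the measurability of all projective sets and nothing about category, is not settled here.

The outline of the proof comes from \cite{Ho1}. Unwanted pairs are coded, the class of allowable extensions is thinned out to a fixed point, and the process is restarted whenever a new real is chosen as a value. The higher coding predicates and their forcing relation adapt \cite{Ho2}. Three further ingredients are needed. First, the coding must keep $\omega_1$ inaccessible to the reals. We give a self-contained variant of Jensen coding \cite{BJW} with David's localization \cite{Da}; localized Jensen coding was combined with measurability in \cite{FS}. Second, the intermediate models must amalgamate over every small generic extension, and the choices made in them must be canonical. Third, the remaining choices must avoid the reals which are generic over earlier stages.

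Section~2 develops the coding and the allowability hierarchy. Theorem~\ref{A} is proved in Section~3 and Theorem~\ref{B} in Section~4.

\section{Preliminaries}

\subsection{Notation}

Fix $n\geq3$, put $m=n-2$, and let $\kappa$ be the least inaccessible of $L$. Cardinals and their successors are those of $L$ unless another model is indicated. The letter $\gamma$, with or without decorations, denotes an uncountable successor cardinal below $\kappa$. The theory $\ZFm$ includes Collection. Sequences of sets of ordinals are coded canonically by sets of ordinals.

A forcing is \emph{small} if it has size less than $\kappa$. A bounded set $x\subseteq\kappa$ is \emph{small over} $W$ if $W[x]$ is an extension of $W$ by a small forcing. We use the product lemma and the intermediate model theorem \cite{Je} freely. In particular, mutually generic extensions of $W$ intersect in $W$.

\begin{lemma}\label{small}
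Let $W[x]$ and $W'$ be mutually generic extensions of $W$, where $x\subseteq\kappa$ is bounded and $\kappa$ is inaccessible in $W'$. Then $x$ is small over $W$ iff it is small over $W'$.
\end{lemma}

\begin{proof}
The forward direction is the product lemma. If $x$ is small over $W'$, there is a regular uncountable $\delta<\kappa$ such that for each sequence of ordinals $f\in W[x]$ some $F\in W'$ satisfies $f(\xi)\in F(\xi)$ and $\operatorname{otp}F(\xi)<\delta$ for all $\xi$. A condition $r$ in the generic for $W'$ forces this over $W[x]$. So $F$ can be replaced by $\xi\mapsto\{\zeta:r\Vdash\zeta\in\dot F(\xi)\}$, which is in $W$. By Bukovsk\'y's theorem \cite{Bu}, this covering property makes $W[x]$ a $\delta$-c.c.\ extension of $W$. Its Boolean algebra can be taken to have fewer than $\kappa$ generators, and is then small.
\end{proof}

\subsection{The coding forcing}

We work in $L$. The forcing will add a set of labels at each infinite cardinal below $\kappa$, in such a way that the labels at $\omega$ determine all the others.

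\paragraph{Labels.}
Code formulas with ordinal parameters by ordinals, so that in every $L_\beta\models\ZFm$ each infinite cardinal $\alpha$ is the set of codes with parameters below $\alpha$. For such $\alpha$, a \emph{label at $\alpha$} is the theory $y\subseteq\alpha$, with parameters below $\alpha$, of a structure $(L_\nu,\in,w)$ such that $\nu\geq\alpha$ is a limit ordinal and $L_\nu$ is the Skolem hull of $\alpha\cup\{w\}$. The label determines $w$ and its \emph{height} $|y|=\nu$.
\begin{itemize}
\item[(L1)] Both $y$ and a map from $\alpha$ onto $L_\nu$ belong to $L_{\nu+\omega}$. A transitive model of $\ZFm$ which contains $y$ contains $\nu$.
\item[(L2)] If $y$ is a label at $\lambda$ and $\alpha<\lambda$, then $y\cap\alpha$ is a label at $\alpha$. If $\lambda$ is a limit cardinal, then $|y\cap\alpha|$ and $|y'\cap\alpha|$ compare as $|y|$ and $|y'|$ do, for all large cardinals $\alpha<\lambda$.
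\end{itemize}
For (L2), note that $y\cap\alpha$ describes the collapse of the hull of $\alpha\cup\{w\}$. If $|y|=|y'|$, the two hulls eventually coincide. If $|y|<|y'|$, the second hull eventually contains $|y|$ and $w$, and so includes the first.

A \emph{position} at $\alpha$ is a label $d$ at $\alpha$ such that, if $\alpha$ is an uncountable limit cardinal, then $\alpha$ is singular in $L_{|d|}$. Call $\beta$ \emph{suitable} if $L_\beta$ satisfies $\ZFm$ and has no inaccessible. The \emph{levels} of $\beta$ are the infinite cardinals of $L_\beta$ which have a successor there. For a level $\alpha$, let $\Pos^\beta_\alpha$ be the set of positions at $\alpha$ in the sense of $L_\beta$. By condensation and (L1), their heights form a cofinal subset of $(\alpha^+)^{L_\beta}$.

Suppose that the parameter of a label $y$ at $\alpha$ is a pair $(T,w')$ with $T$ a function, and that $\varepsilon=(\alpha^+)^{L_{|y|}}$ exists. Put $y[d]=T(\varepsilon,d\cap\varepsilon)$ when this is defined. We say that $y$ \emph{reports $e$ at $d$} if $y[d]=e\cap\varepsilon$. By (L1), $\varepsilon$ exceeds the height of every label at $\alpha$ which is lower than $y$.

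Let $S_\rho$ be the class of $\eta$ for which there is a limit ordinal $\mu>\eta$ with the following properties: $\eta$ is a cardinal in $L_\mu$ but not in $L_{\mu+\omega}$, and $L_\mu$ is a model of $\ZFm$ with a least inaccessible $\bar\kappa$ and with largest cardinal $\bar\kappa^{+(\rho+1)}$. The classes $S_\rho$ are pairwise disjoint. If $\beta$ is suitable and $\eta<\beta$ is not a cardinal of $L_\beta$, then $L_\beta$ decides correctly whether $\eta\in S_\rho$.

\paragraph{Decoding.}
A \emph{$\beta$-table} at a level $\alpha$ of a suitable $\beta$ is a function $t_\alpha:\Pos^\beta_\alpha\to\mathcal P(\alpha)$, not necessarily constructible. It \emph{generates} tables at the higher successor and limit levels of $\beta$ by
\begin{align*}
t_{\delta^+}(d)&=\{\zeta<\delta^+:\zeta\in t_\delta(e)[d]\text{ for all sufficiently high }e\in\Pos^\beta_\delta\},\\
t_\lambda(d)&=\{\zeta<\lambda:\zeta\in t_\delta(d\cap\delta)\text{ for all large successor levels }\delta<\lambda\}.
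\end{align*}
Here and in the next definition, successors are those of $L_\beta$. The recursion is absolute for transitive models of $\ZFm$ of height at least $\beta$. A pair $(t_\alpha,t'_\alpha)$ of $\beta$-tables is \emph{$k$-sound} if one of the following holds.
\begin{itemize}
\item[(a)] At some level $\delta\geq\alpha$, a value of $t_\delta$ or $t'_\delta$ is a label of height at least $\beta$.
\item[(b)] At each level $\delta\geq\alpha$ both tables take values in $\Pos^\beta_\delta$. The heights of the values of $t'_\delta$ are cofinal in $\delta^+$ and have no limit point in $S_{\ell+k}\cap\delta^+$, where $\ell$ is the least height of a value of $t_\delta$.
\end{itemize}

A \emph{string} at a cardinal $\alpha$ is a set $E$ of positions at $\alpha$ with distinct heights such that $\len E=\sup\{|y|+1:y\in E\}<\alpha^+$. For a position $d$ with $|d|<\len E$, let $E(d)$ be the lowest member of $E$ of height at least $|d|$. If $E(d)$ is defined for all $d\in\Pos^\beta_\alpha$, this gives the $\beta$-table of $E$.

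A \emph{set of coordinates} is a constructible $Z\subseteq\kappa\times\omega$ such that $(i,k)\in Z$ implies $(i,0)\in Z$. Coordinates with $k>0$ are called \emph{switches}.

\begin{definition}
A condition in $\PP_Z$ assigns to each $c\in Z$ and each infinite cardinal $\alpha<\kappa$ a string $E^c_\alpha$ at $\alpha$, and a set $R^c_\alpha$ of at most $\alpha$ positions $d$ at $\alpha^+$ for which $E^c_{\alpha^+}(d)$ is defined. An index $i$ is \emph{active} at $\alpha$ if some $E^{i,k}_\alpha$ or $R^{i,k}_\alpha$ is nonempty. The least height in $E^{i,0}_\alpha$, if there is one, is denoted by $\ell_i(\alpha)$. We require:
\begin{itemize}
\item[(P1)] At most $\alpha$ indices are active at $\alpha$. For all large $\alpha<\kappa$ none is.
\item[(P2)] Let $d$ be a position at an uncountable limit cardinal $\lambda$. For all large successor cardinals $\alpha<\lambda$, either $E^c_\alpha(d\cap\alpha)=E^c_\lambda(d)\cap\alpha$ or both sides are undefined.
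\item[(P3)] For $k>0$, $\len E^{i,k}_\alpha\leq\len E^{i,0}_\alpha$, and no limit point of the heights in $E^{i,k}_\alpha$ belongs to $S_{\ell_i(\alpha)+k}$.
\item[(P4)] Let $k>0$ and let $\beta<\alpha^+$ be suitable with level $\alpha$. If the $\beta$-table of $E^{i,k}_\alpha$ is defined, then the $\beta$-tables of $E^{i,0}_\alpha$ and $E^{i,k}_\alpha$ form a $k$-sound pair.
\end{itemize}
Put $q\leq p$ if, for all $c$ and $\alpha$, $E^c_\alpha(q)$ end-extends $E^c_\alpha(p)$ in the order of heights, $R^c_\alpha(q)\supseteq R^c_\alpha(p)$, and each new label reports $E^c_{\alpha^+}(d)$ at each $d\in R^c_\alpha(p)$.
\end{definition}

Omitting empty entries, we have $\PP_Z\subseteq L_\kappa$. For $I\subseteq\kappa$ write $\PP_I$ for $\PP_{I\times\omega}$. For disjoint $I,I'$ we have $\PP_{I\cup I'}\cong\PP_I\times\PP_{I'}$, and bijections of indices induce isomorphisms.

The \emph{upper part} $p^\gamma$ is obtained by erasing the entries of $p$ below $\gamma$. These entries form its \emph{lower part}. Suppose that we erase a lower part, or the coordinates outside a smaller set of coordinates, and strengthen what remains. Restoring the erased entries then gives a condition below $p$. Indeed, (P2) only concerns final segments, and (P3) and (P4) survive end-extension of $E^{i,0}_\alpha$. The same holds if we keep the entries from $\gamma$ on together with those in $Z_0\subseteq Z$ from $\gamma_0\leq\gamma$ on. All these restrictions therefore give complete suborders. We write $\PP^\gamma_Z$ and $G^\gamma_Z$ accordingly.

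\begin{lemma}\label{extend}
Let $p\in\PP_Z$, and let $\langle X_\alpha:\gamma\leq\alpha\leq\lambda\rangle$ be a continuous increasing sequence, indexed by cardinals below $\kappa$, with $|X_\alpha|\leq\alpha$. There is $q\leq p$ which agrees with $p$ below $\gamma$ and has the following property. If $(i,k)\in Z$ and $i\in X_\alpha$, then $\len E^{i,k}_\alpha>\sup(X_\alpha\cap\alpha^+)$, and for $\alpha<\lambda$ the set $R^{i,k}_\alpha$ contains all positions at $\alpha^+$ which lie in $X_\alpha$.
\end{lemma}

\begin{proof}
We first note:
\begin{equation}\label{hull}
\text{if $Y\prec L_\theta\models\ZFm$, $\theta>\kappa$, $\alpha\subseteq Y$ is a cardinal and $Y\cap[\alpha,\kappa)\neq\varnothing$, then $\alpha\in Y$.}
\end{equation}
Otherwise $Y$ is bounded in $\min(Y\cap[\alpha,\kappa))$, so this ordinal is regular. It is not a successor cardinal, since its predecessor would be in $Y$. So it is inaccessible, which is impossible.

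Fix $i\in X_\lambda$. Put $w'=(p,\vec X,i)$ and $T_k(\alpha,d)=E^{i,k}_\alpha(d)$. Let $y_k\subseteq\kappa$ be the theory of $(L_{\kappa^+},\in,(T_k,w'))$ with parameters below $\kappa$. Add $y_k\cap\alpha$ to $E^{i,k}_\alpha$ whenever $i\in X_\alpha$.

For every $k$, this label describes the collapse of the same hull $Y$ of $\alpha\cup\{w'\}$. By \eqref{hull} we have $\alpha\in Y$. So the label is a position, and $Y$ includes $X_\alpha$, $E^{i,k}_\alpha$ and $R^{i,k}_\alpha$. The collapse sends each subset of $\alpha^+$ to its intersection with $\varepsilon=Y\cap\alpha^+$. Thus the label is high enough and makes the required reports.

The least $\alpha$ with $i\in X_\alpha$ is a successor cardinal, so (P2) follows from (L2). No limit points of heights are added, so (P3) holds. If a $\beta$-table has just become defined, then the new label is one of its values and is at least as high as all members of $\Pos^\beta_\alpha$. By (L1) its height is at least $\beta$, which gives (P4). Do this for all $i$ at once, and then enlarge the sets $R^{i,k}_\alpha$.
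\end{proof}

Let $L_{\bar\kappa}$ be elementarily equivalent to $L_\kappa$, and let $F$ be a directed set of conditions in the sense of $L_{\bar\kappa}$. Write $E^c_\alpha$ for the union of the corresponding strings. Say that $F$ is \emph{full at $c$ from $\alpha_0$} if, in the sense of $L_{\bar\kappa}$, for every cardinal $\alpha\geq\alpha_0$ we have $\len E^c_\alpha=\alpha^+$ and each position at $\alpha^+$ belongs to $R^c_\alpha(p)$ for some $p\in F$. By Lemma~\ref{extend}, a generic filter is full at every coordinate from $\omega$; the proof of that lemma works equally with $\omega$ in place of $\gamma$.

\begin{lemma}\label{local}
If $F$ is full at $c$ from $\alpha_0$, then the $\bar\kappa$-table of $E^c_{\alpha_0}$ generates the $\bar\kappa$-tables of all $E^c_\alpha$, $\alpha\geq\alpha_0$. If $F$ is full at $(i,0)$ and at a switch $(i,k)$ from $\alpha_0$, and $\beta$ is suitable with $(\alpha_0^+)^{L_{\bar\kappa}}<\beta\leq\bar\kappa$, then the $\beta$-tables of $E^{i,0}_{\alpha_0}$ and $E^{i,k}_{\alpha_0}$ form a $k$-sound pair.
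\end{lemma}

\begin{proof}
For a position $d$ at $\alpha^+$, all sufficiently high members of $E^c_\alpha$ report $E^c_{\alpha^+}(d)$ at $d$, and their ordinals $\varepsilon$ tend to $\alpha^+$. Together with (P2), this proves the first assertion. For $\beta=\bar\kappa$ the second now follows from (P3).

For $\beta<\bar\kappa$, let $\alpha$ be the cardinality of $\beta$ in $L_{\bar\kappa}$. Below $\alpha$, the two models have the same levels and positions, so (b) holds there by (P3). If $\alpha$ is a level of $\beta$, the tables generated at $\alpha$ are the $\beta$-tables of $E^{i,0}_\alpha$ and $E^{i,k}_\alpha$. A single member of $F$ determines them, and (P4) applies.
\end{proof}

\subsection{Preservation and the coding predicate}

The \emph{stem} of a condition below $\gamma$ assigns to each index $i$ active below $\gamma$ the family $\langle E^{i,k}_\alpha:k<\omega,\ \alpha<\gamma\rangle$. Suppose that two stems agree on their common domain and that the upper parts have a common extension. Then the conditions are compatible: use that extension, and take unions below $\gamma$.

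\begin{lemma}\label{generic}
Let $p\in\PP_Z$, $x\in L_{\kappa^+}$ and $\rho<\gamma^+$. Assume that $\rho=0$, or that for every switch $(i,k)\in Z$ the ordinal $\ell_i(\gamma)$ is defined in $p$ and $\ell_i(\gamma)+k\neq\rho$. Put $\Theta=\kappa^{+(\rho+2)}$. There are $q\leq p$ and $H\prec L_\Theta$ of size $\gamma$, with $\gamma\cup\{x,\gamma,Z\}\subseteq H$ and $H\cap\gamma^+\in S_\rho$, such that for every dense open $D\in H$ the set
\[
\{r\in D\cap H:q^\gamma\leq r^\gamma\}
\]
is predense below $q$.
\end{lemma}

\begin{proof}
Include $Z,p,\gamma,\rho$ in $x$. Let $\theta_j$, $j\leq\gamma$, be the first ordinals $\theta$ with $L_\theta\prec L_\Theta$. For cardinals $\alpha\in[\gamma,\kappa)$, let $H_j(\alpha)$ be the hull of $\alpha\cup\{x\}\cup\{\theta_{j'}:j'<j\}$ in $L_{\theta_j}$. Put $\lambda_j=\sup(H_j(\gamma)\cap\kappa)$. As $\kappa$ is regular, $\sup(H_j(\alpha)\cap\kappa)=\lambda_j$ for all $\alpha\in[\gamma,\lambda_j]$.

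We build a descending sequence $\langle p_j:j\leq\gamma\rangle$, starting from $p$ and taking unions at limits. Fix the $<_L$-least map $j\mapsto(j_0,j_1)$ from $\gamma$ onto $\gamma\times\gamma$ with $j_0\leq j$. At step $j$, consider the $j_1$-th element in the least enumeration of $H_{j_0}(\gamma)$ of type $\gamma$. Suppose that it is a pair $(D,s)$ and that some $r\leq p_j$ in $D$ has a stem which includes $s$ as a function. Then take the least such $r=r_j$ and replace the upper part of $p_j$ by $r_j^\gamma$. In any case, let $p_{j+1}$ be the least further extension given by Lemma~\ref{extend} for $\langle H_j(\alpha):\gamma\leq\alpha\leq\lambda_j\rangle$. The sequence up to $p_{j+1}$ is definable from $x$ and $\theta_j$, so $p_{j+1}\in H_{j+1}(\gamma)$.

We check that the union at a limit $j$ is a condition. It agrees with $p$ below $\gamma$ and is empty from $\lambda_j$ on. For $\alpha\in[\gamma,\lambda_j]$ let $\pi_\alpha:H_j(\alpha)\to L_{\mu_\alpha}$ be the collapse. The images of the $\theta_{j'}$ are cofinal in $\mu_\alpha$, and they are exactly the $\theta<\mu_\alpha$ with $L_\theta\prec L_{\mu_\alpha}$. So their sequence, and a map from $\alpha$ onto $L_{\mu_\alpha}$, belong to $L_{\mu_\alpha+\omega}$.

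Let $\gamma\leq\alpha<\lambda_j$. By \eqref{hull}, $\alpha\in H_j(\alpha)$. Hence $\delta_\alpha=H_j(\alpha)\cap\alpha^+$ is the successor of $\alpha$ in $L_{\mu_\alpha}$, and $\delta_\alpha\in S_\rho$. The indices active at $\alpha$ are those of $Z$ in $H_j(\alpha)$, and all their strings at $\alpha$ have length $\delta_\alpha$. This gives (P1). It also gives (P3), since $\ell_i(\alpha)+k\neq\rho$: for $\alpha=\gamma$ this follows from the hypothesis, and otherwise $\rho<\alpha\leq\ell_i(\alpha)$.

For (P2), let $d$ be a position at a limit cardinal $\lambda\in(\gamma,\lambda_j]$. We may assume that $c\in H_j(\lambda)$, since otherwise $c$ is empty on $[\gamma,\lambda]$. If $E^c_\lambda(d)$ is defined, (P2) is inherited from an earlier condition. Otherwise we claim that $|d|>\mu_\lambda$. For $\lambda=\lambda_j$ this holds because $\lambda=\pi_\lambda(\kappa)$ is regular in $L_{\mu_\lambda}$. For $\lambda<\lambda_j$ we have $|d|\geq\delta_\lambda$, so $|d|\geq\mu_\lambda$ by (L1). Equality is impossible, since $L_{\mu_\lambda}$ is a union of proper elementary initial segments. By the claim, for all large $\alpha<\lambda$ the hull described by $d\cap\alpha$ contains $\mu_\lambda$, $\pi_\lambda(x)$ and the sequence of the $\pi_\lambda(\theta_{j'})$. It therefore includes $\pi_\lambda[H_j(\alpha)]$. Thus $|d\cap\alpha|\geq\delta_\alpha$, and $E^c_\alpha(d\cap\alpha)$ is undefined.

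For (P4), the only new case is $(\alpha^+)^{L_\beta}=\delta_\alpha$ with $i\in H_j(\alpha)$. Then $\beta\leq\mu_\alpha$. As $L_\beta$ has no inaccessible, $\beta\leq\bar\kappa=\pi_\alpha(\kappa)$. The set $\{\pi_\alpha(p_{j'}):j'<j\}$ is full from $\alpha$ at the coordinates of $\pi_\alpha(i)$. Indeed, each instance of fullness concerns a cardinal $\alpha'\geq\alpha$ and an object which both lie in some $H_{j'}(\alpha)\subseteq H_{j'}(\alpha')$, and $p_{j'+1}$ takes care of it once $\alpha'<\lambda_{j'}$. Since $\pi_\alpha$ fixes the strings at $\alpha$, Lemma~\ref{local} gives (P4).

Put $q=p_\gamma$ and $H=H_\gamma(\gamma)$. Let $D\in H$ be dense open and let $r\leq q$ be in $D$. The restriction $s$ of the stem of $r$ to $H$ has size less than $\gamma$ and values in $L_\gamma$. Its domain is included in some $H_j(\gamma)$ with $j<\gamma$, so $s\in H_{j+1}(\gamma)$ because $\gamma^{<\gamma}=\gamma$. Thus $(D,s)$ was considered at some step $j'$, and $r_{j'}\in D\cap H$ was chosen. The domain of its stem is included in $H$, so its stem agrees with that of $r$ on their common domain. Also $r^\gamma\leq q^\gamma\leq r_{j'}^\gamma$. Hence $r$ and $r_{j'}$ are compatible.
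\end{proof}

\begin{lemma}\label{pres}
Let $G\subseteq\PP_Z$ be generic over $L$.
\begin{enumerate}
\item $\kappa$ and all $\gamma^+$ remain regular. Each bounded subset of $\kappa$ lies in $L[G\cap\PP_\tau]$ for some $\tau<\kappa$.
\item For $Z_0\subseteq Z$ and $\gamma_0\leq\gamma$, the models $L[G^{\gamma_0}_{Z_0}][G^\gamma]$ and $L[G^{\gamma_0}_{Z_0}]$ have the same $\gamma$-sequences of ordinals.
\item If $|Z|\leq\gamma$, then $L[G]$ is a small $\gamma^+$-c.c.\ extension of $L[G^\gamma]$, and $\kappa$ is inaccessible in $L[G]$.
\item If some $p\in G$ satisfies the hypothesis of Lemma~\ref{generic} for $\gamma$ and $\rho$, then $S_\rho\cap\gamma^+$ is stationary in $L[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions $q$ of Lemma~\ref{generic} are $(H,\PP_Z)$-generic and occur densely. This gives (1) and (4).

For (2), fix a name for a $\gamma$-sequence in the relevant complete suborder. There is $q\in G$ such that each value is decided by the restriction of some $r\in G$ with $q^\gamma\leq r^\gamma$. For conditions $r$ with $q^\gamma\leq r^\gamma$, the filter $G^{\gamma_0}_{Z_0}$ determines whether that restriction is in $G$.

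For (3), consider the conditions whose upper part is in $G^\gamma$. In the quotient, those with the same lower part are equivalent and those with the same stem are compatible. There are at most $\gamma^+$ lower parts and $\gamma$ stems. By the argument for (2), every subset of $\gamma$ is constructible from the set of lower parts of members of $G$. Hence there are fewer than $\kappa$ such subsets.
\end{proof}

For $u\in2^\omega$ put $\sw(u)=\{2j+u(j)+1:j<\omega\}$. If $u\neq v$, then $\sw(u)\not\subseteq\sw(v)$. Let $\varphi(u)$ say:
\begin{quote}
For every infinite $L$-cardinal $\delta$ with an $L$-successor $\delta^+$, there is a limit ordinal $\ell\in[\delta,\delta^+)$ such that, for each $k\in\sw(u)$, some cofinal subset of $[\delta,\delta^+)$ has no limit point in $S_{\ell+k}\cap\delta^+$.
\end{quote}
Let $\Phi(u)$ say that there is a real $z$ such that $\varphi(u)$ holds in every countable transitive model of $\ZFm$ of suitable height which contains $z$ and $u$. This is $\Sigma^1_3$, and its witnesses are absolute by Shoenfield's theorem.

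\begin{lemma}\label{code}
Let $G\subseteq\PP_{\{i\}}$ be generic over $L$. In any outer model, a real $z$ which enumerates the sets $E^{i,k}_\omega$, $k\in\{0\}\cup\sw(u)$, witnesses $\Phi(u)$.
\end{lemma}

\begin{proof}
A transitive model of $\ZFm$ of suitable height $\beta$ which contains $z$ has $\omega_1^L<\beta\leq\kappa$ and computes the generated tables. For $k\in\sw(u)$ they are $k$-sound by Lemma~\ref{local}. Alternative (a) is excluded by (L1). In alternative (b) the ordinal $\ell$ does not depend on $k$.
\end{proof}

\subsection{Frames and their subframes}

From now on $V$ is a $\Col(\omega,\kappa^+)$-generic extension of $L$. The inner models which we use lie in extensions of $L$ by forcings of size $\kappa$. Over each of them, $V$ contains generics for all forcings of size $\kappa$, and $V$ is itself a homogeneous collapse extension. So each such model can evaluate statements about $V$ with its own parameters. We refer to this as \emph{homogeneity}.

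Let $I\in L$ be bounded in $\kappa$. A \emph{germ} on $I$ is an $L$-generic $G\subseteq\PP_I$, where two filters are identified if their upper parts $G^\gamma$ eventually agree.

\begin{lemma}\label{tail}
Let $G$ be a germ on $I$, let $J\subseteq I$ be constructible, and let $X$ be a set of ordinals in a small extension of $L[G_J^{\gamma_0}]$. For all large $\gamma$,
\begin{enumerate}
\item $G^\gamma_{I\setminus J}$ is generic over $L[G_J^{\gamma_0}][X]$;
\item $L[X][G^\gamma]$ and $L[X]$ have the same $\gamma$-sequences of ordinals.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in L[G_J^{\gamma_0}][h]$, where $h\subseteq\QQ$ is generic, and let $\gamma\geq\gamma_0,|I|,|\QQ|$. By Lemma~\ref{pres}(2), $G^\gamma$ adds no subsets of $\QQ$. So $h$ remains generic, and the product lemma gives (1). By Lemma~\ref{pres}(3), $L[G^\gamma][X]$ is a $\gamma^+$-c.c.\ extension of $L[G^\gamma]$, by an algebra generated by the values $\|\xi\in\dot X\|$. A name for a $\gamma$-sequence is therefore described by $\gamma$ many ordinals and Boolean terms of size at most $\gamma$ in these generators. The description is in $L$ by Lemma~\ref{pres}(2), and $L[X]$ evaluates it.
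\end{proof}

Say that $Z$ \emph{carries $a$ over $W$} if, for all large $\gamma$, $G^\gamma_Z$ is generic over $W$ and $a$ is small over $W[G_Z^\gamma]$. By the description of the quotient in Lemma~\ref{pres}(3), it suffices to check one $\gamma$.

\begin{definition}
A \emph{frame} consists of:
\begin{itemize}
\item a germ $G$ on a set $I$;
\item a family $\J$ of fewer than $\kappa$ constructible subsets of $I$, which contains $\varnothing$ and $I$, is closed under finite intersections and is well-founded under inclusion;
\item bounded sets $a_J\subseteq\kappa$ for $J\in\J$, with $a_\varnothing=\varnothing$;
\item a small generic extension $L[b]$ of $L[a_I]$, with $b\subseteq\kappa$ bounded, called the \emph{model} of the frame;
\item a set of \emph{nodes} $i\in I$, some of which are \emph{locked}. Each node has a real $u_i=\langle k_i,p_i,z_i\rangle$, consisting of its \emph{rank} $k_i\in\{1,\dots,m\}$, its \emph{parent} $p_i\in2^\omega$ and its \emph{name} $z_i\in2^\omega$.
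\end{itemize}
We require:
\begin{itemize}
\item[(F1)] For $J\in\J$, the model $L[a_J]$ contains $\langle a_{J'}:J'\in\J,\ J'\subseteq J\rangle$ and the restrictions to $J$ of the map $i\mapsto u_i$ and of the set of locked nodes. It satisfies $\Phi(u_i)$ for all nodes $i\in J$.
\item[(F2)] For $J\subseteq J'$ in $\J$, the set $(J'\setminus J)\times\omega$ carries $a_{J'}$ over $L[a_J]$. It still does so after any one unused switch is removed. Here $(i,k)$ is \emph{unused} unless $i$ is a node and $k\in\sw(u_i)$.
\item[(F3)] Distinct nodes have distinct names. If $i\notin J\in\J$, then $z_i$ is not small over $L[a_J]$.
\item[(F4)] All nodes of rank $1$ are locked. The name of a locked node of rank $k+1$ is not the parent of a locked node of rank $k$.
\end{itemize}
We write $N\leq M$, and call $N$ a \emph{subframe} and $M$ an \emph{extension}, if $I_N\in\J_M$, the model of $N$ is included in that of $M$, and the other data of $N$ are those of $M$ restricted to $I_N$.
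\end{definition}

We use the same letter for a frame and its model. A small generic extension of the model of $N$, with the other data unchanged, is again a frame.

\begin{lemma}\label{closure}
Let $M$ be a frame.
\begin{enumerate}
\item (F2) holds for $J'=I$ with $b$ in place of $a_I$. One $\gamma$ and one bound below $\kappa$ on the size of the forcings serve for all instances.
\item Every bounded $x\subseteq\kappa$ in $M$ lies in a least subframe $\cl(x)$. Its model has the form $L[a_J,x]$. This subframe and its canonical wellorder are the same in all extensions of $M$.
\end{enumerate}
Only (F1) and (F2) are needed for this.
\end{lemma}

\begin{proof}
By Lemma~\ref{tail}(2), the small generic which gives $b$ is generic over $L[a_I][G^\gamma]$ for large $\gamma$. There are fewer than $\kappa$ instances, and by homogeneity their bounds can be collected in $L[b][G^\gamma]$, where $\kappa$ is regular. This proves (1).

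For (2), suppose that $x$ is small over both $L[a_J]$ and $L[a_{J'}]$, and put $Z=(J'\setminus J)\times\omega$. Apply (1) to the subframe with model $L[a_J,x]$. Lemma~\ref{tail}(1) then shows that $G_Z^\gamma$ is generic over $L[a_{J\cap J'},x]$ for large $\gamma$. By (1) for $L[a_{J'},x]$, the set $Z$ carries $x$ over $L[a_{J\cap J'}]$. So $x$ is small over $L[a_{J\cap J'}]$ by Lemma~\ref{small}. By well-foundedness there is a least $J$ such that $x$ is small over $L[a_J]$. In an extension, the least such set is included in $I_M$ and is therefore unchanged.
\end{proof}

A filter is \emph{generic over the frame} $N$ if it is generic over $N[G_N^\gamma]$ for all large $\gamma$. A \emph{property} of extensions $M\geq N$, possibly with distinguished reals, is a statement in $V$ whose parameters are the frame $N$ and elements of its model. It is required to be invariant under constructible renaming of the indices outside $I_N$.

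\begin{lemma}\label{amalg}
Suppose that some extension of $N$ has a given property.
\begin{enumerate}
\item There is a \emph{recipe} for the property in $N$. It consists of a forcing $\PP^\gamma_\iota\times\Col(\omega,\delta)$ with $\iota,\delta<\kappa$, a condition $p\in\PP^\gamma_\iota$, and a name. Whenever $(G',h)$ is generic over the frame $N$ and $p\in G'$, the name yields an extension with the property. The germ on its new indices is $G'$, up to renaming.
\item For every $M\geq N$ there are $M'\geq N$ with the property and a frame $M^*\geq M,M'$ such that the models of $M$ and $M'$ intersect in that of $N$, and each node of $M^*$ belongs to $M$ or $M'$.
\end{enumerate}
\end{lemma}

We call $M'$ a \emph{copy} of the given extension and $M^*$ an \emph{amalgam}.

\begin{proof}
We first show that if $N\leq M$ and $Z=(I_M\setminus I_N)\times\omega$, then for all large $\gamma$,
\begin{equation}\label{indep}
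M[G^\gamma_Z]\text{ and }N[G^\gamma_N]\text{ are mutually generic over }N.
\end{equation}
By Lemmas~\ref{tail}(1) and~\ref{closure}(1), fix $\gamma_0$ such that $G_Z^{\gamma_0}$ is generic over $N[G_N^{\gamma_0}]$ and $M[G_Z^{\gamma_0}]$ is an extension of $N[G_Z^{\gamma_0}]$ by a small forcing $\QQ$. By Lemma~\ref{tail}(2), for large $\gamma$ the filter $G_N^\gamma$ adds no subsets of $\QQ$ to $N[G_Z^{\gamma_0}]$. This gives \eqref{indep}.

For (1), apply \eqref{indep} to the given extension and absorb its small forcing into a collapse. The extension then lies in $N[G_Z^\gamma,h]$, where $(G_Z^\gamma,h)$ is generic over $N[G_N^\gamma]$. By homogeneity, a condition forces the property over $N[G_N^\gamma]$, and its collapse part can be absorbed into the name. Since the property mentions only the germ, the condition forces it over $N[G_N^{\gamma'}]$ for every larger $\gamma'$.

For (2), obtain $M'$ from the recipe, using indices outside $I_M$ and a filter generic over the frame $M$. By \eqref{indep}, for large $\gamma$ the three models
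\[
M[G^\gamma_{I_M\setminus I_N}],\qquad N[G_N^\gamma],\qquad M'[G^\gamma_{I_{M'}\setminus I_N}]
\]
are mutually generic over $N$. So the two germs combine to a germ on $I=I_M\cup I_{M'}$. Let $b$ code $(b_M,b_{M'})$. If $I=I_M$ or $I=I_{M'}$, then $L[b]$ is a small extension of that frame and we are done. Otherwise take the union of the data, add $I$ to $\J_M\cup\J_{M'}$, and put $a_I=b$.

To check (F2) for $J'=I$, assume by symmetry that $J\in\J_M$. Split the relevant set of coordinates $Z$ into its part $Z_1$ over $I_M$ and the rest $Z_2$. The set $b_M$ is small over $L[a_J][G^\gamma_{Z_1}]$, and hence over $L[a_J][G^\gamma_Z]$. The set $b_{M'}$ is small over $N[G^\gamma_{Z_2}]$, and hence over $M[G^\gamma_Z]$. Both steps use mutual genericity. So $b$ is small over $L[a_J][G^\gamma_Z]$.

The second part of (F3) follows from Lemma~\ref{closure}(2). The name of a new node of one side is not in $N$, and so is not in the other side. This gives distinctness of names and (F4).
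\end{proof}

\begin{lemma}\label{nodes}
Let $M$ be a frame.
\begin{enumerate}
\item $M\models\Phi(u)$ iff $u=u_i$ for some node $i$.
\item For a real $p\in M$ and $1\leq k\leq m$, there is an extension with exactly one new node, which is locked and has rank $k$ and parent $p$, unless $p$ is the name of a locked node of rank $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is (F1). Suppose that $M\models\Phi(u)$ and that $u$ is none of the $u_i$. Since $L_\kappa[b]$ is countable in $V$, it satisfies $\varphi(u)$. Choose $\gamma$ above $|I|$ and above the bounds in Lemma~\ref{closure}(1), such that one condition in $G$ defines all $\ell_i(\gamma)$ and makes them distinct. This is possible by density: beyond the nonempty entries of a condition we may put a single arbitrary label into each $E^{i,0}_\gamma$.

Let $\ell$ witness $\varphi(u)$ at $\gamma$. If $\ell=\ell_i(\gamma)$, choose $k\in\sw(u)$ with $(i,k)$ unused, and put $Z=(I\times\omega)\setminus\{(i,k)\}$. If there is no such $i$, choose any $k\in\sw(u)$ and put $Z=I\times\omega$. By Lemma~\ref{pres}(4), $S_{\ell+k}\cap\gamma^+$ is stationary in $L[G_Z]$. Now $b$ is generic over an inner model of $L[G_Z]$ for a forcing of size less than $\gamma$. So this set is stationary in $L[b]$, contrary to $\varphi(u)$.

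(2) First make $\omega_1^L$ countable by a small extension. For a new index $i$, take a filter on $\PP_{\{i\}}$ generic over the frame. Using a fixed enumeration of the constructible reals, let $z_i$ enumerate $E^{i,0}_\omega$, and put $u_i=\langle k,p,z_i\rangle$. Add $I\cup\{i\}$ to $\J$. Let $a_{I\cup\{i\}}$, which also generates the new model, code $b$ and the sets $E^{i,k'}_\omega$ for $k'\in\{0\}\cup\sw(u_i)$.

Lemma~\ref{code} gives (F1). No unused switch enters the new set, so (F2) follows by mutual genericity as in Lemma~\ref{amalg}. By Lemma~\ref{local}, $L[z_i]$ contains the function $\ell_i$, so no $G^\gamma_{\{i\}}$ is generic over $L[z_i]$. Lemma~\ref{tail}(1) now gives (F3). As $z_i$ is new, (F4) holds.
\end{proof}

\subsection{The coding predicate at level $n$}

Put $D_0=\varnothing$ and
\[
D_k=\{p:\exists z\,(\Phi(\langle k,p,z\rangle)\wedge z\notin D_{k-1})\}\qquad(1\leq k\leq m).
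\]
Thus $D_m$ is $\Sigma^1_n$. A locked node of rank $m$ is a \emph{marking node}, and its parent is \emph{marked}. In the final model $D_m$ will be the set of marked reals.

For $j<m$ and a $\Sigma^1_{j+2}$ statement $\chi$ with parameters in a frame $N$, define $N\Vdash\chi$ as follows. For $j=0$ it means that $\chi$ is true. For $\chi=\exists z\,\neg\psi(z)$ with $\psi\in\Sigma^1_{j+1}$, it means that $M\nVdash\psi(z)$ for some $M\geq N$ and $z\in M$.

\begin{lemma}\label{force}
Let $\chi$ be $\Sigma^1_{j+2}$, where $j<m$.
\begin{enumerate}
\item If $N\leq M$, then $N\Vdash\chi$ iff $M\Vdash\chi$.
\item If $j>0$ and $N\Vdash\chi$, the witnessing extension can be chosen without new locked nodes of rank greater than $j$. In particular it has no new marking nodes.
\item Whether $N\Vdash\chi$ does not depend on which nodes of rank greater than $j+1$ are locked.
\end{enumerate}
\end{lemma}

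\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Part (1) follows from Lemma~\ref{amalg} and (1) for $\psi$. For (2), unlock the new nodes of rank greater than $j$ and apply (3) for $\psi$.

For (3), let the frame $N'$ differ from $N$ only in such locks. Take $M\geq N$ as in (2) and replace the locks of $N$ by those of $N'$. A violation of (F4) would involve either two nodes of rank at most $j+1$, whose locks are as in $M$, or two locked nodes of rank greater than $j$, which both belong to $N'$. Thus we obtain a frame extending $N'$. By (3) for $\psi$, it witnesses $N'\Vdash\chi$.
\end{proof}

Fix a lightface $\Pi^1_n$ set $A$ such that the sets $\{(x,y):A(\langle e,x\rangle,y)\}$ exhaust the $\mathbf\Pi^1_n$ relations. We arrange that lightface relations have recursive indices $e$, and that an index can be chosen to compute any given real. Identify reals $u$ with pairs $(x,y)$, and write $A(u)$ as $\forall z\,\psi(u,z)$ with $\psi\in\Sigma^1_{n-1}$. A frame $M$ \emph{refutes} $u$ if $M\nVdash\psi(u,z)$ for some $z\in M$. By Lemma~\ref{force}, all extensions of $M$ then refute $u$.

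\subsection{The allowability hierarchy}

We want to protect one pair in each nonempty section of $A$ and to mark all other pairs. Protecting a pair rules out some extensions. This can make further pairs irrefutable, which calls for further protections. As in \cite{Ho1}, we iterate to a fixed point. A section which is still untreated then receives a new real as its value, and a new phase begins.

A \emph{history} is a sequence $\vec w$ of length less than $\kappa$ whose entries $w_r$ are reals or blanks. It records these new values. Relative to $\vec w\res t$, a frame is \emph{closed from} $r\leq t$ if it contains $\vec w\res r$ and none of the reals $w_s$ with $r\leq s<t$. It is \emph{$t$-closed} if it is closed from some $r\leq t$.

If $M$ contains $x$ and $\vec w\res t$, it has a least $t$-closed subframe $\cl_t(x)$ containing $x$. This is $\cl(x,\vec w\res r)$ for the least $r$ for which that frame is closed from $r$. If $N$ is closed from $r$, its $t$-closed subframes are exactly its $r$-closed subframes. Hence
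\begin{equation}\label{cl}
\cl_t(x)=\cl_r(x)\qquad\text{for $x\in N$, when $N$ is closed from $r$.}
\end{equation}

Let $\Lambda$ be a regular cardinal of $V$ greater than the number of frames. The \emph{stages of phase $t$} are the pairs $(t,\xi)$ with $\xi<\Lambda$. Stages are ordered lexicographically. A real $w_r$ counts as protected before all stages of phase $r+1$.

\begin{definition}
We define the following by recursion on $\sigma=(t,\xi)$.
\begin{enumerate}
\item $\K_\sigma$ consists of the frames which contain $\vec w\res t$ and belong to all earlier classes, in which no marked real is protected before $\sigma$, and in which no marking node $i$ is a node of $\cl_t(p_i)$.
\item For $M\in\K_\sigma$, a real $u\in M$ is \emph{persistent at $\sigma$} if no extension of $M$ in $\K_\sigma$ refutes it. For $x\in M$, let $B^M_\sigma(x)$ be the set of $y\in V$ such that $(x,y)$ is persistent at $\sigma$ in some extension of $M$ in $\K_\sigma$.
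\item Suppose that no pair with first coordinate $x$ is protected before $\sigma$. If $B^M_\sigma(x)$ meets $\cl(x)$, let $y$ be its least element there. Otherwise, if $\varnothing\neq B^M_\sigma(x)\subseteq M$, let $y$ be its least element in $\cl(x,\vec w\res t)$. In these two cases $(x,y)$ \emph{becomes protected} in $M$ at $\sigma$.
\end{enumerate}
\end{definition}

The next lemma shows that the choice in the second case exists. The classes of phase $t$ decrease and are eventually constant, with value $\K^t$. \emph{Persistent in phase $t$} means persistent with respect to $\K^t$. Persistence is preserved at later stages. All notions of phase $t$ are definable in $V$ from $\vec w\res t$ and are invariant under renaming of indices.

\begin{lemma}\label{hier}
Let $\sigma$ be a stage of phase $t$, and let $M$ contain $\vec w\res t$.
\begin{enumerate}
\item If $M$ has an extension in $\K_\sigma$, then $M\in\K_\sigma$. The same conclusion holds if each marking node of $M$ belongs to a subframe which either is in $\K_\sigma$, or is in $\K^r$ and closed from $r$ for some $r<t$.
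\item If $N\leq M$ are in $\K_\sigma$, they agree on which reals of $N$ are persistent at $\sigma$. For $x\in N$, they agree on which pair $(x,y)$, if any, becomes protected at $\sigma$.
\item Let $N\leq M\in\K_\sigma$, where $N$ is closed from some $r<t$. Then every real of $N$ which is persistent at $\sigma$ is persistent in phase $r$, and no real of $N$ becomes protected at $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\sigma$.

(1) By induction, $M$ belongs to the earlier classes. The first assertion follows from (2) at earlier stages and Lemma~\ref{closure}(2). So does the second, for marking nodes in subframes from $\K_\sigma$. Let $i$ be a marking node of a subframe $N\in\K^r$ which is closed from $r$. By (2) at earlier stages, $p_i$ is not protected up to the end of phase $r$. It is not a later $w_s$, since $w_s\notin N$. By (3) it does not become protected at a later stage before $\sigma$. Finally, $i$ is not a node of $\cl_t(p_i)$, by \eqref{cl}.

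(2) By (1), an amalgam of two frames in $\K_\sigma$ is in $\K_\sigma$. So an extension of $N$ in $\K_\sigma$ which refutes $u$ yields such an extension of $M$. The converse is trivial. This proves the assertion on persistence.

Clearly $B^M_\sigma(x)\subseteq B^N_\sigma(x)$. By amalgamation, each element of $B^N_\sigma(x)\cap N$ is in $B^M_\sigma(x)$, and an element of $B^N_\sigma(x)\setminus N$ has a copy in $B^M_\sigma(x)\setminus M$. Thus the two sets agree on $N$. Moreover $B^N_\sigma(x)\subseteq N$ iff $B^M_\sigma(x)\subseteq M$, and in that case they are equal. Taking $N=\cl(x,\vec w\res t)$ shows that the choice in the definition exists. It is the same for $N$ and $M$ by Lemma~\ref{closure}(2).

(3) We have $N\in\K^r$. By (1), an amalgam of $M$ with a copy of an extension of $N$ in $\K^r$ belongs to $\K_\sigma$. Indeed, the copy meets $M$ in $N$ and is therefore closed from $r$. Hence a real of $N$ which is not persistent in phase $r$ is not persistent at $\sigma$.

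Suppose that $(x,y)\in N$ becomes protected at $\sigma$. Then it is persistent in phase $r$, but no pair with first coordinate $x$ was protected by the end of that phase. So $y\notin\cl(x)$, and some extension of $N$ in $\K^r$ has a pair $(x,y')\notin N$ which is persistent in phase $r$. By amalgamation, $B^M_\sigma(x)\not\subseteq M$. Thus neither case of the definition can select $y$.
\end{proof}

\begin{lemma}\label{restart}
Let $M\in\K^t$. Suppose that $w_t$ is blank, or is a real of $M$ which lies outside $\cl_t(p)$ for every marked $p$. Then $M\in\K^{t+1}$.
\end{lemma}

\begin{proof}
For marked $p$, the frame $\cl_t(p)$ is closed from some $r\leq t$ also relative to $\vec w\res(t+1)$. So $p\neq w_t$ and $\cl_{t+1}(p)=\cl_t(p)$. By Lemma~\ref{hier}(3), $p$ does not become protected in phase $t+1$. Induction on the stages of that phase gives the result.
\end{proof}

\begin{lemma}\label{fresh}
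Let $N\in\K^t$. Suppose that some $(x,y)\in N$ is persistent in phase $t$, but that no pair with first coordinate $x$ is protected by the end of that phase. Then there are $M\geq N$ in $\K^t$ and a pair $w=(x,y')\in M\setminus N$ which is persistent in phase $t$ and lies outside $\cl_t(p)$ for every real $p$ marked in $M$.
\end{lemma}

\begin{proof}
Since nothing was protected at $x$, some extension of $N$ in $\K^t$ has a persistent pair $w=(x,y')\notin N$. In that extension let $K=\cl_t(w)$, and let $K$ be closed from $r$. By Lemma~\ref{hier}, $K\in\K^r$ and $w$ is persistent in phase $r$. If $i$ is a marking node of $K$, then $\cl_r(p_i)=\cl_t(p_i)$ omits $i$. By minimality of $K$, it omits $w$.

The frame $K_0=\cl(x,\vec w\res r)$ is a subframe of both $K$ and $N$, and $w\notin K_0$. Over $K_0$, amalgamate $N$ with a copy of $(K,w)$ having the properties just listed for phase $r$. The copy is closed from $r$, so the amalgam $M$ is in $\K^t$. The copy of $w$ is not in $N$. This handles the reals marked in $N$, and \eqref{cl} handles the others.
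\end{proof}

\section{The uniformizing extension}

Theorem~\ref{A} follows from the next statement and the universality of $A$.

\begin{theorem}\label{final}
There is a set-generic extension $V^*$ of $L$ with $\omega_1^{V^*}=\kappa$ in which every $\mathbf\Sigma^1_n$ set is regular and the $\Pi^1_n$ set $A\setminus D_m$ uniformizes $A$.
\end{theorem}

\begin{proof}
Take $(G,g)\in V$ generic over $L$ for $\PP_\kappa\times\Col(\omega,{<}\kappa)$. By Lemma~\ref{pres}(1), $\kappa$ is regular in $L[G,g]$, and each real of this model lies in some $W_\tau=L[G\res\tau,g\res\tau]$ with $\tau<\kappa$. We construct entries $w_t$ and an increasing chain of frames $N_t\in\K^t$, for $t<\kappa$. The index set of $N_t$ will be an ordinal $\tau_t$, its germ will be $G\res\tau_t$, and its model will be $L[a_{\tau_t}]\subseteq W_{\tau_t}$. This model will contain the construction up to $t$, apart from the germs. The frame $N_0$ has no indices.

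\paragraph{The tasks.}
Fix a constructible list in which each of the following tasks occurs unboundedly often. A real is referred to by an ordinal $r$ and its place in the canonical wellorder of $N_r$. At time $t$, the task asks for an extension $M\geq N_t$ in $\K^t$. If its parameters are not available or its hypothesis fails, take $M=N_t$. The entry $w_t$ is blank except in task~6.
\begin{enumerate}
\item If $\chi$ is $\Sigma^1_{j+2}$ with $0<j<m$ and $N_t\Vdash\chi$, add a witness without new marking nodes.
\item If $1\leq k<m$ and $p$ is not the name of a locked node of rank $k+1$, add a locked node of rank $k$ with parent $p$.
\item If $u$ is not persistent in phase $t$, refute it.
\item If $u$ is not protected by the end of phase $t$, mark it.
\item Make $(2^{\mathfrak c})^{N_t}$ countable without adding nodes. Such $t$ is a \emph{collapsing time}.
\item If $x$ satisfies the hypothesis of Lemma~\ref{fresh}, choose $M$ and $w_t$ as in its conclusion, subject to \eqref{wild} below.
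\end{enumerate}
Tasks 1, 2 and 5 can be carried out by Lemmas~\ref{force}, \ref{nodes} and~\ref{hier}(1), and task~3 by definition. For task~4 use Lemma~\ref{nodes}(2). The result is in $\K^t$ by induction on the stages: its marked reals lie in $N_t$, where Lemma~\ref{hier}(2) applies, and $\cl_r(u)\leq N_t$ for all $r\leq t$.

For a collapsing time $r$, an \emph{$r$-extension} is an extension of $N_r$ by a forcing of size at most $\mathfrak c^{N_r}$. It is a frame in $\K^r$. In task~6, call a collapsing time $r<t$ \emph{critical} if there is $y\notin N_r[x]$ such that $N_r[x,y]$ is an $r$-extension in which $(x,y)$ is persistent in phase $r$. We require:
\begin{equation}\label{wild}
\omega_1^{N_t}\text{ is countable in }N_{r+1}[w_t]\text{ for every critical }r.
\end{equation}

If no time is critical, Lemma~\ref{fresh} suffices. Otherwise let $r$ be the least critical time. A corresponding $y$ is added over $N_r[x]$ by a forcing $\QQ$ of size at most $\mathfrak c^{N_r}$. By homogeneity and Lemma~\ref{tail}(2), there are a name and a condition which yield such a $y$ for every $N_r[x]$-generic filter containing that condition. In $N_{r+1}[x]$ the subsets of $\QQ$ from $N_r[x]$ are countable in number. As $y$ is forced to be new, the usual construction of a perfect tree of generics gives a continuous injection $f:2^\omega\to2^\omega$, coded in $N_{r+1}[x]$, all of whose values are such reals $y$.

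Let $e$ be a real coding a generic collapse of $\omega_1^{N_t}$ over $N_t$. Put $M=N_t[e]$ and $w_t=(x,f(e))$. Then $e\in N_{r+1}[w_t]$, which gives \eqref{wild} and $w_t\notin N_t$. The pair $w_t$ is persistent in phase $r$, and hence in phase $t$. All marked reals lie in $N_t$. So task~6 can be carried out.

\paragraph{Successor and limit steps.}
Take the least recipe in $N_t$ for the task at time $t$. Divide the indices from $\tau_t$ on into consecutive blocks of the length required by the recipe. By genericity, on some block $G$ contains the shifted condition of the recipe. Evaluate the recipe with the first such block, and with the collapse obtained from the first sufficiently large coordinate of $g$ from $\tau_t$ on. This gives $M$ and $w_t$.

Let $\tau_{t+1}$ be the least ordinal above $\tau_t$ and the coordinates used. Enlarge the index set of $M$ to $\tau_{t+1}+1$, and rename this ordinal $\tau_{t+1}$. Add it to $\J_M$, and let $a_{\tau_{t+1}}$ be the set $b_M$ given by the recipe. The added indices are not nodes, and their part of $G$ is generic over the rest, so (F2) holds. This defines $N_{t+1}$. It is in $\K^{t+1}$ by Lemmas~\ref{hier}(1) and~\ref{restart}.

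By homogeneity, the recursion takes place in $L[G,g]$. So at a limit $t<\kappa$ we have $\tau_t=\sup_{r<t}\tau_r<\kappa$. Take the union of the earlier data, add $\tau_t$ to the family, and let $a_{\tau_t}$ canonically code the construction so far, without the germs.

Only (F2) for $J'=\tau_t$ needs proof. Choose $r<t$ such that $J$ belongs to $\J_{N_r}$ and the removed switch, if any, has index below $\tau_r$. Put
\[
X=N_r[G\res[\tau_r,\tau_t),\,g\res[\tau_r,\tau_t)].
\]
The construction from $r$ to $t$ is definable in $V$ from elements of $X$ and the germ of $N_r$. Hence $a_{\tau_t}\in X[G^\gamma_{\tau_r}]$ for all $\gamma$, and $a_{\tau_t}\in X$ by Lemma~\ref{tail}(2). The filters adjoined in $X$ are generic over $W_{\tau_r}$. Thus (F2) for $N_r$ and Lemma~\ref{pres}(3) give the required instance. Each $N_r$ is closed from $r$, because $w_s\notin N_s$ for every real entry $w_s$. So $N_t\in\K^t$ by Lemma~\ref{hier}(1).

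Let $V^*=L[\langle a_{\tau_t}:t<\kappa\rangle]$. It is an inner model of $L[G,g]$, and therefore a set-generic extension of $L$. A real $x\in V^*$ lies in some $W_{\tau_t}$. By homogeneity it also lies in $N_t[G^\gamma_{\tau_t}][G\res[\tau_t,\kappa),g\res[\tau_t,\kappa)]$ for every $\gamma$. Mutual genericity puts it in $N_t[G^\gamma_{\tau_t}]$, and Lemma~\ref{tail}(2) puts it in $N_t$. So the reals of $V^*$ are those of the frames $N_t$. By task~5, $\omega_1^{V^*}=\kappa$.

\paragraph{Uniformization.}
Shoenfield's theorem, Lemma~\ref{force}(1) and task~1 give, by induction on $j<m$,
\begin{equation}\label{truth}
V^*\models\chi\iff N_t\Vdash\chi\qquad\text{for $\chi\in\Sigma^1_{j+2}$ with parameters in $N_t$.}
\end{equation}
Thus $A(u)$ fails in $V^*$ iff some $N_t$ refutes $u$. All frames from $N_t$ on belong to $\K^t$. By task~3 it follows that
\begin{equation}\label{member}
V^*\models A(u)\iff u\text{ is persistent in phase $t$ in $N_t$, for some $t$.}
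\end{equation}

By Lemma~\ref{nodes}(1), $\Phi$ holds in $V^*$ exactly of the reals $u_i$. We claim that $D_k$ is the set of parents of locked nodes of rank $k$. This is clear for $k=1$. If it holds for $k<m$, then by (F4) and task~2 the complement of $D_k$ is the set of names of locked nodes of rank $k+1$. Since names are distinct, the claim holds for $k+1$. So $D_m$ is the set of marked reals.

By Lemma~\ref{hier}(2), the frames $N_t$ agree about protection. For each $x$, at most one pair $(x,y)$ is ever protected. A protected pair is persistent, so it lies in $A$, and it is never marked. All other pairs are marked by task~4. Finally, if the section of $A$ at $x$ is nonempty, then \eqref{member} and task~6 ensure that some pair $(x,y)$ is protected. Hence $A\setminus D_m$ uniformizes $A$.

\paragraph{Regularity.}
Let $r$ be a collapsing time. Call a real $s\in V^*$ \emph{good} if $N_r[s]$ is an $r$-extension and $\omega_1^{N_{r+1}}$ is uncountable in $N_{r+1}[s]$. We claim that, for good $s$, the model $N_r[s]$ contains no $w_t$ with $t\geq r$.

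Otherwise take the least such $t$. Then $t>r$; write $w_t=(x,y)$. The $r$-extension $N_r[w_t]$ is a subframe of $N_{t+1}$, and it is closed from $r$ relative to $\vec w\res t$. By Lemma~\ref{hier}(3), $w_t$ is persistent in phase $r$. Also $y\notin N_r[x]$, since $w_t\notin N_t$. So $r$ was critical at time $t$, and \eqref{wild} contradicts the goodness of $s$.

By the claim, Lemma~\ref{hier} and \eqref{member}, for good $s$ and $u\in N_r[s]$ we have
\begin{equation}\label{localtruth}
V^*\models A(u)\iff u\text{ is persistent in phase $r$ in }N_r[s].
\end{equation}
Let $Y$ be a $\mathbf\Sigma^1_n$ set of $V^*$, and choose $r$ so that its parameter is in $N_r$. For large $\gamma$, the model $W=N_r[G^\gamma_{\tau_r}]$ has the same reals and sets of reals as $N_r$. So the two models have the same random, Cohen and Mathias generics. By \eqref{localtruth} and homogeneity, there is a formula $\vartheta$ with parameters in $W$ such that $s\in Y$ iff $W[s]\models\vartheta(s)$, for all good generics $s$ of these kinds.

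We now argue as Solovay \cite{So} does. Every random or Cohen real over $N_{r+1}$ is good, and in $V^*$ these reals form a conull set and a comeager set, respectively. On each of the two sets, $Y$ agrees with a Borel set representing the Boolean value of $\vartheta$. So $Y$ is measurable and has the Baire property.

For the Ramsey property, recall from \cite{Ma} that Mathias forcing has pure decision and that infinite subsets of Mathias reals are Mathias. Take a condition $(\varnothing,s_0)$ which decides $\vartheta$ over $W$. Choose $s_1\subseteq s_0$ in $N_{r+1}$ which is Mathias over $N_r$, and then $s_2\subseteq s_1$ in $V^*$ which is Mathias over $N_{r+1}$. Every infinite subset of $s_2$ is Mathias over both models, and hence good. Either all these subsets are in $Y$ or none is.
\end{proof}

\section{Regularity of all projective sets}

\begin{proof}[Proof of Theorem~\ref{B}]
We repeat the construction without task~6, so that the history is blank. Every frame is then closed from $0$. By Lemma~\ref{hier}, $\K^t=\K^0$ for all $t$, and nothing becomes protected after phase $0$.

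Regard projective formulas as built from $\Sigma^1_{n-1}$ formulas by negation, conjunction and existential real quantification. Extend $\Vdash$ to these formulas on $\K^0$. Treat the connectives classically, and put $N\Vdash\exists z\,\chi(z)$ if $M\Vdash\chi(z)$ for some $M\geq N$ in $\K^0$ and some $z\in M$. By amalgamation and induction, this relation is invariant under extensions within $\K^0$. Add tasks which provide witnesses for these formulas. Then \eqref{truth} holds for all projective formulas.

If $s\in V^*$ is small over $N_r$, then $N_r[s]$ is a subframe of some $N_t$. So $V^*\models\chi(s)$ iff $N_r[s]\Vdash\chi(s)$, for $\chi$ with parameters in $N_r$. With this in place of \eqref{localtruth}, the argument above shows that all projective sets are regular.

As before, $A\setminus D_m$ is the set of protected pairs and is the graph of a function. By \eqref{member} and the first case in the definition of protection, its domain contains every $x$ whose section meets $\cl(x)$.

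It remains to show that a countable set $C$ of reals, defined in $V^*$ by a projective formula $\chi(x,\cdot)$, is included in $\cl(x)$. Suppose that $y\in C\setminus\cl(x)$, and let $e\in N_t$ enumerate $C$, where $x\in N_t$. Amalgamate $N_t$ with a copy of itself over $\cl(x)$ in which $\chi(x,y')$ is forced for a real $y'\notin N_t$. Then $N_t$ forces that some solution of $\chi(x,\cdot)$ is not listed by $e$, contrary to \eqref{truth}.

Apply this to a countable section, or to the singleton given by a projective uniformization, with all parameters included in the index. The theorem follows.
\end{proof}

The following is the argument of Woodin \cite{Wo}. We include it to make clear that uniformization is needed at only one level.

\begin{proposition}\label{woodin}
Suppose that $\Pi^1_n$-uniformization holds for some $n\geq3$ and that all projective sets are measurable and have the Baire property. Then $0^\#$ exists.
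\end{proposition}

\begin{proof}
In this proof $\omega_1$ is that of the given universe. The relation ``$y$ codes an ordinal at least $\omega_1^{L[x]}$'' is $\Pi^1_2$, and it is total by \cite{Sh}. Let $F$ be a projective uniformization. Let $T$ consist of the tuples $(\lambda,\tau,p,k,l)$ such that $\lambda<\omega_1$, $\tau$ is a nice $\Col(\omega,\lambda)$-name for a real, and $F(\tau^h)(k)=l$ for comeager many $h\in\lambda^\omega$ extending $p$.

Put $W=L[T\cap L_{\omega_1}[T]]$. Its bounded subsets of $\omega_1$ lie in $L_{\omega_1}[T]$, which has a wellorder that is projective in the codes. An uncountable projectively wellordered set of reals yields a nonmeasurable projective set \cite{Ra}. So $\mathcal P(\lambda)^W$ is countable for all $\lambda<\omega_1$. In particular $\lambda=\aleph_\omega^W$ is countable.

Let $\tau$ name a real coding the generic collapse of $\lambda$. By the Baire property, comeager many $h$ are generic over $W$ and satisfy $F(\tau^h)\in W[h]$. Hence $(\lambda^+)^L=\omega_1^{L[h]}<\omega_1^{W[h]}=(\lambda^+)^W$. Jensen's covering theorem, applied in $W$, gives $0^\#$.
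\end{proof}

\section{Open problems}

Proposition~\ref{woodin} leaves room for a positive answer to Question~3 of \cite{Ho1}, but in a generic extension of $L$ the projective Baire property would have to fail. The first case beyond Theorem~\ref{A} is the following.

\begin{question}
Can $\Pi^1_3$-uniformization and the measurability of all $\mathbf\Sigma^1_4$ sets hold together in a generic extension of $L$?
\end{question}

Our proof does not give the perfect set property, because it codes one real at a time.

\begin{question}
Can the perfect set property for $\mathbf\Sigma^1_n$ sets be added to Theorem~\ref{A}?
\end{question}

\end{document}
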